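\documentclass[aps,twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HM}{H_\text{M}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal quantum spectroscopy using arbitrary states of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best precision with which multiphoton light can estimate the linewidth $\Gamma$ and the detunings of a quantum emitter, with saturation treated exactly. Without loss, the optimal quantum Fisher information for $n$ photons is $n^2$ times that for one. For a two-level emitter, we prove that no classical pulse yields more than $4/\Gamma^2$ per photon about the linewidth. We also find the limits for all states of light when this emitter decays into undetected modes as well. We construct probes that approach each bound, and show that a third level can change the scaling with photon number.
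\end{abstract}

\maketitle

The precision of a spectroscopic measurement depends on the quantum state of the light used to make it~\cite{albarelli}. Das, Khan, Albarelli and Datta found the optimum over single-photon pulses scattered without loss~\cite{das}, and their analysis has been extended to an atom in a cavity~\cite{guha}. For the linewidth $\Gamma$, they obtained a quantum Fisher information (QFI) of $4/\Gamma^2$. Chinni and Quesada found the same optimum per photon for coherent pulses driving a two-level system (TLS), analytically at low and high photon density and numerically in general~\cite{chinni}. With loss, the QFI of a given drive can be computed numerically~\cite{khan,yang}. Optima over all states of light are known for linear scatterers and cavities~\cite{rachbauer,gorecki}. An emitter, however, saturates and correlates the photons it scatters. Its limits for other probe states, other initial states and imperfect coupling were left open in Ref.~\cite{das}.

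In this Letter, we obtain limits in all three settings. They hold for pulses of any shape and intensity, and for probes entangled with an idler. We do not need to solve the multiphoton scattering problem, because the bounds follow from identities obeyed by time integrals of the Heisenberg equations.

Table~\ref{tab} collects the results. Each entry limits the variance of an unbiased estimator $\hat\theta$ through the Cram\'er--Rao inequality~\cite{paris}
\begin{equation}
\Var(\hat\theta)\geq 1/\Q(\theta),
\end{equation}
where $\Q(\theta)$ is the QFI of the detected light and the idler. We write $\Q_{\max}$ for its supremum over a class of probes. The probe may be tuned to the working value of $\theta$. The photon number $\hat n$, with mean $\bar n$, counts the photons sent to the emitter.

\begin{table*}[t]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{l|c|c|c|c}
Probe & Emitter & Loss & $\Q_{\max}(\Gamma)$ & $\Q_{\max}(\Delta_j)$\\
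\hline\hline
One photon (Ref.~\cite{das}) & $N+1$ levels & $\Gamma_\perp=0$ & $4/\Gamma^2$ & $(\mu^{\Delta_j}_{\max})^2$\\
\hline
Any state of at most $n$ photons & $N+1$ levels & $\Gamma_\perp=0$ & $4n^2/\Gamma^2$ & $n^2(\mu^{\Delta_j}_{\max})^2$\\
Any classical state, mean $\bar n$ & TLS & $\Gamma_\perp=0$ & $4\bar n/\Gamma^2$ & $64\bar n/\Gamma^2$\\
Any state, mean $\bar n$ & TLS & $\Gamma_\perp>0$ & $\dfrac{4\bar n}{\Gamma\Gamma_\perp}$ & $\dfrac{16\Gamma\bar n}{\Gamma_\perp(\Gamma+\Gamma_\perp)^2}$\\[4pt]
\hline
\end{tabular}
\caption{Limits to the QFI for the linewidth and the detunings. The first three rows are exact suprema. The last row is an upper bound for every $\bar n$ and is tight to leading order as $\bar n\to\infty$.}
\label{tab}
\end{table*}

\textit{Model}---We use the emitter of Ref.~\cite{das}. It has a ground state $\ket g$ of zero energy and an $N$-dimensional singly-excited subspace (SES), on which its Hamiltonian $\HM$ acts. The detunings are $\Delta_j=\bra j\HM\ket j$, and all frequencies are measured from the carrier. The transition operator is $\Sigma=\ket g\bra\gamma$, with $\ket\gamma$ a unit vector in the SES. In the rotating-wave and white-noise approximations,
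\begin{equation}
\begin{aligned}
H(t)&=\HM-i\left[\Sigma^\dagger c(t)-\Sigma\,c^\dagger(t)\right],\\
c(t)&=\sqrt\Gamma\,a(t)+\sqrt{\Gamma_\perp}\,b(t).
\end{aligned}
\label{model}
\end{equation}
The field $a$ carries the probe and is detected. The field $b$ starts in vacuum and is not detected. Its rate $\Gamma_\perp$ is known, and we set $\kappa=\Gamma+\Gamma_\perp$. The parameter $\theta$ is $\Gamma$ or any parameter of $\HM$.

We assume that no eigenvector of $\HM$ in the SES is orthogonal to $\ket\gamma$. All eigenvalues of
\begin{equation}
A=-i\HM-\tfrac{\kappa}{2}\ket\gamma\bra\gamma
\end{equation}
then have negative real part, so the emitter returns to $\ket g$ after the pulse. Unless stated otherwise, it also starts in $\ket g$. We denote the initial state of emitter, fields and idler by $\psi$. It can be taken pure, since purifying a probe cannot lower its QFI.

An emitter operator $O$ evolves according to~\cite{hp,gc}
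\begin{equation}
\dot O(t)=(\mathcal LO)(t)+c^\dagger(t)[O,\Sigma](t)+[\Sigma^\dagger,O](t)\,c(t),
\label{heis}
\end{equation}
with $\mathcal LO=i[\HM,O]+\kappa(\Sigma^\dagger O\Sigma-\frac12\{\Sigma^\dagger\Sigma,O\})$. The outgoing fields are $a_\text{out}=a+\sqrt\Gamma\,\Sigma(t)$ and $b_\text{out}=b+\sqrt{\Gamma_\perp}\,\Sigma(t)$.

The scattering operator $S$ has the generator $G_\theta=iS^\dagger\partial_\theta S$, a many-photon version of the generalized Wigner--Smith operator~\cite{bouchet,rachbauer}. Explicitly (Appendix~\ref{app:gen}),
\begin{align}
G_\theta&=\int dt\,(\partial_\theta\HM)(t)\qquad(\theta\neq\Gamma),\label{GH}\\
G_\Gamma&=\frac{i}{2\sqrt\Gamma}\int dt\left[a^\dagger(t)\Sigma(t)-\Sigma^\dagger(t)a(t)\right].\label{GG}
\end{align}
When $\Gamma_\perp=0$, the output is pure and $\Q(\theta)=4\Var_\psi G_\theta$.

\textit{Multiphoton spectroscopy}---We first set $\Gamma_\perp=0$. On one photon, $G_\theta$ multiplies the spectral amplitude by~\cite{das}
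\begin{equation}
\mathcal X^\theta(\omega)=\frac{2\partial_\theta\chi}{1+\chi^2},\qquad
\chi=\frac\Gamma2\bra\gamma(\omega-\HM)^{-1}\ket\gamma .
\end{equation}
Let $\mu^\theta_{\min}\leq0\leq\mu^\theta_{\max}$ be the extreme values of $\mathcal X^\theta$, including its limit $\mathcal X^\theta(\infty)=0$.

On several photons, $G_\theta$ is not a sum of one-photon terms. Nevertheless, for every probe there are $N+1$ frequencies $\omega_k\in\mathbb R\cup\{\infty\}$ and weights $n_k\geq0$ such that
\begin{equation}
\langle G_\theta\rangle=\sum_{k=1}^{N+1}n_k\,\mathcal X^\theta(\omega_k),\qquad\sum_{k=1}^{N+1} n_k=\bar n
\label{mix}
\end{equation}
(Appendix~\ref{app:mix}). The mean response to any light is thus that of a mixture of monochromatic photons scattering one at a time. Since this holds for every state,
\begin{equation}
\mu^\theta_{\min}\,\hat n\leq G_\theta\leq\mu^\theta_{\max}\,\hat n .
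\label{opineq}
\end{equation}
The operator $G_\theta$ commutes with $\hat n$, and a variance is at most a quarter of the squared spectral range. For probes of at most $n$ photons, we therefore obtain the upper bound in our first result,
\begin{equation}
\Q_{\max}(\theta)=n^2\left(\mu^\theta_{\max}-\mu^\theta_{\min}\right)^2 .
\label{res1}
\end{equation}
The bound is approached by the usual superposition of extremal states~\cite{glm},
\begin{equation}
\frac1{\sqrt2}\left(\ket{1_{\Omega^\theta_{\max}}}^{\otimes n}+\ket{1_{\Omega^\theta_{\min}}}^{\otimes n}\right).
\label{ghz}
\end{equation}
Here the photons occupy well-separated time bins and are narrowband at the frequencies where $\mathcal X^\theta$ is extremal (Appendix~\ref{app:att}). Letting the photons interact at the emitter never improves on this probe.

Reference~\cite{das} gives $\mu^\Gamma_{\max}=-\mu^\Gamma_{\min}=1/\Gamma$ and $\mu^{\Delta_j}_{\min}=0$, which yields the second row of Table~\ref{tab}. For a TLS, $\mu^\Delta_{\max}=4/\Gamma$ and $\Q_{\max}(\Delta)=16n^2/\Gamma^2$.

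\textit{$\Gamma$ estimation for any emitter}---Several photons can reach the doubly-excited states that our model omits. For the linewidth, these states do not alter the limit. Consider any finite-dimensional emitter with an excitation number $N_\text{M}\geq0$ that $\HM$ conserves and $\Sigma$ lowers by one. Over any finite time interval, Eq.~\eqref{GG} can be written as
\begin{equation}
G_\Gamma=\frac{i}{2\Gamma}\int dt\left[a^\dagger a_\text{out}-a^\dagger_\text{out}a\right].
\end{equation}
Let $N_\text{tot}$ be $N_\text{M}$ plus the number of photons in the interval. It is conserved, so $\int dt\,\|a\psi\|^2$ and $\int dt\,\|a_\text{out}\psi\|^2$ are both at most $\langle N_\text{tot}\rangle$. The Cauchy--Schwarz inequality gives $|\langle G_\Gamma\rangle|\leq\langle N_\text{tot}\rangle/\Gamma$ in every state. As $G_\Gamma$ commutes with $N_\text{tot}$,
\begin{equation}
G_\Gamma^2\leq\frac{N_\text{tot}^2}{\Gamma^2},\qquad
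\Q(\Gamma)\leq\frac{4\langle N_\text{tot}^2\rangle}{\Gamma^2}.
\label{any}
\end{equation}
This holds for any initial state of emitter and light, even if the emitter is also measured. If the emitter starts in a unique ground state that couples to the light, the probe~\eqref{ghz} explores only the SES and approaches the bound. The value $4n^2/\Gamma^2$ therefore also applies to interacting aggregates and anharmonic ladders.

\textit{Classical light}---Now let a TLS with $\Gamma_\perp=0$ be driven by a coherent pulse of any complex envelope, detuning and intensity. In Appendix~\ref{app:coh}, we write $\bar n-\Gamma^2\Var G_\Gamma$ as the time integral of four non-negative terms, and we treat $\Delta$ by a related estimate. This proves
\begin{equation}
\Q(\Gamma)\leq\frac{4\bar n}{\Gamma^2},\qquad
\Q(\Delta)\leq\frac{64\bar n}{\Gamma^2}.
\label{res2}
\end{equation}
By convexity of the QFI, the same bounds hold for all mixtures of coherent states. At every $\bar n$ they are approached by long pulses, centred at $\Delta\pm\Gamma/2$ for the linewidth and at $\Delta$ for the detuning.

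The first inequality establishes that the value found in Ref.~\cite{chinni} is the global optimum over classical light. Together with Eq.~\eqref{res1}, it shows that the best quantum advantage for the linewidth of a lossless TLS is exactly a factor $n$. The second bound per photon is four times the single-photon value. The reason is that $\bar n$ excludes the phase reference, whereas the optimal single photon spends half of its weight on one.

\textit{Imperfect coupling}---For $\Gamma_\perp>0$, the detected state is mixed. Its QFI is at most that of any purification~\cite{fujiwara,escher}. Applying $e^{i(\theta-\theta_0)E}$ to the undetected field, at the working value $\theta_0$, gives
\begin{equation}
\Q(\theta)\leq4\left\|(E_\text{out}-G_\theta)\psi\right\|^2
\label{pur}
\end{equation}
for any observable $E$ of that field, where $E_\text{out}=S^\dagger ES$. For a TLS, we choose the number of lost photons and their total detuning from resonance,
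\begin{equation}
\begin{aligned}
E_\Delta&=\frac1{\Gamma_\perp}\int d\omega\,b^\dagger(\omega)b(\omega),\\
E_\Gamma&=\frac1{\Gamma\Gamma_\perp}\int d\omega\,(\omega-\Delta)\,b^\dagger(\omega)b(\omega).
\end{aligned}
\label{gauge}
\end{equation}
These reproduce the generators up to vacuum noise. With $Z=2\Sigma^\dagger\Sigma-1$, Appendix~\ref{app:loss} derives the exact identities
\begin{align}
(E_{\Delta,\text{out}}-G_\Delta)\psi&=\frac1{\sqrt{\Gamma_\perp}}\int dt\,b^\dagger\,\Sigma\psi,\label{idD}\\
(E_{\Gamma,\text{out}}-G_\Gamma)\psi&=\frac{i}{\sqrt{\Gamma\Gamma_\perp}}\int dt\,b^\dagger Z\,\frac{a+a_\text{out}}2\,\psi .\label{idG}
\end{align}
In Eq.~\eqref{idG}, saturation appears explicitly only through the unitary $Z$, which drops out of the norm. For every probe of mean photon number $\bar n$, it follows that
\begin{equation}
\Q(\Gamma)\leq\frac{4\bar n}{\Gamma\Gamma_\perp},\qquad
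\Q(\Delta)\leq\frac{16\Gamma\bar n}{\Gamma_\perp\kappa^2}.
\label{res3}
\end{equation}
Any nonzero $\Gamma_\perp$ thus removes the $n^2$ scaling.

Both constants are optimal. A photon detuned by $\delta=\omega-\Delta$ is transmitted with amplitude $\T=1-\Gamma/(\kappa/2-i\delta)$. As in a lossy linear interferometer~\cite{caves}, displaced squeezed light of low flux approaches a QFI per photon of $4|\partial_\theta\T|^2/(1-|\T|^2)$ as $\bar n\to\infty$ (Appendix~\ref{app:att}). For $\theta=\Gamma$ and $\theta=\Delta$, this equals
\begin{equation}
\frac4{\Gamma\Gamma_\perp}\,\frac{4\delta^2+\Gamma_\perp^2}{4\delta^2+\kappa^2}
\quad\text{and}\quad
\frac{16\Gamma}{\Gamma_\perp(4\delta^2+\kappa^2)},
\label{lin}
\end{equation}
respectively. The first reaches Eq.~\eqref{res3} far from resonance and the second on resonance.

For $\Gamma<\Gamma_\perp$, simply counting transmitted resonant single photons gives a Fisher information per photon of $4(\partial_\Gamma\T)^2/(1-\T^2)=4\Gamma_\perp/(\Gamma\kappa^2)$. No state of light can beat this by more than a factor $(1+\Gamma/\Gamma_\perp)^2$, which is about $1.02$ for $\Gamma_\perp=100\Gamma$. This confirms, for all probes, the analogy with loss estimation drawn for weak coupling in Refs.~\cite{albarelli,khan}.

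\textit{Beyond two levels}---The single-photon linewidth bound is independent of $\HM$, but the classical bound is not. For each $\bar n\geq11$, there are a lossless three-level emitter and a coherent pulse with
\begin{equation}
\Q(\Gamma)\geq\frac4{\Gamma^2}\left[0.48(\bar n-1)-\sqrt2\right]^2>\frac{4\bar n}{\Gamma^2}
\label{shelf}
\end{equation}
(Appendix~\ref{app:three}). A weak first pulse partly shelves the emitter in a long-lived state, which then switches the phase shift of all later photons on or off. Quadratic scaling from such intermittency is known in continuous sensing~\cite{macieszczak}. Here it shows that the limit of $4/\Gamma^2$ per photon does not extend to multilevel emitters, even for classical light.

A third level can also protect detuning estimation from the loss in Eq.~\eqref{model}. Take $\HM=\text{diag}(J,-J)$ with $J\neq0$, and $\ket\gamma=(\ket1+\ket2)/\sqrt2$. A photon at $\omega=0$ is transmitted perfectly, as in electromagnetically induced transparency~\cite{eit}, yet its phase depends on $\Delta_1$. For probes of at most $n$ photons and every $\Gamma_\perp$,
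\begin{equation}
\Q_{\max}(\Delta_1)\geq\frac{n^2\Gamma^2}{4J^4}.
\label{eit}
\end{equation}

\textit{Conclusions}---We have extended the single-photon limits of Ref.~\cite{das} to every photon number, and the linewidth limit to every finite-dimensional, excitation-conserving emitter. For a TLS, we have also found the exact limits for classical light without loss, and the asymptotically exact limits for all light with loss. Each optimum is approached by a probe too dilute to saturate the emitter. The converse bounds show that stronger driving cannot do better.

We have not determined the classical optimum at nonzero loss, or the optimal constants for lossy multilevel emitters. Pure dephasing, and protocols that feed the scattered light back onto the emitter, also remain to be studied.

\appendix

\section{Scattering operator and generators}
\label{app:gen}

In normally ordered (It\^o) form, the propagator of Eq.~\eqref{model} obeys~\cite{hp,gc}
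\begin{equation}
\partial_tU=c^\dagger\Sigma U-\Sigma^\dagger Uc-\left(i\HM+\tfrac\kappa2\Sigma^\dagger\Sigma\right)U .
\end{equation}
The It\^o product rule gives Eq.~\eqref{heis} and
\begin{align}
\partial_t(iU^\dagger\partial_\theta U)={}&(\partial_\theta\HM)(t)+i(\partial_\theta\sqrt\Gamma)\left[a^\dagger\Sigma-\Sigma^\dagger a\right]\nonumber\\
&+i\left(\sqrt\Gamma\,\partial_\theta\sqrt\Gamma-\tfrac12\partial_\theta\kappa\right)\Sigma^\dagger\Sigma ,
\end{align}
with all emitter operators taken at time $t$. The last term vanishes. Integration gives Eqs.~\eqref{GH} and \eqref{GG}, on a finite interval or on the whole line.

Call an input regular if its photon number is bounded and its photons lie in a finite time window. After that window, the emitter sees vacuum and its excited amplitudes decay as $e^{At}$. The outgoing state and its $\theta$-derivative therefore converge in norm, which defines $S$ and $\partial_\theta S$. The same argument applies to $U^\dagger$ backwards in time, with $A^\dagger$ in place of $A$. Hence $S$ is unitary on each photon-number sector.

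It suffices to prove upper bounds on a dense class of inputs. Indeed, a bound $\Q\leq q(\theta)$ implies that the Bures distance between the outputs at $\theta_1<\theta_2$ is at most $\frac12\int_{\theta_1}^{\theta_2}d\theta\sqrt{q(\theta)}$. This inequality survives norm limits of inputs whose relevant photon-number moment converges. Letting $\theta_2\to\theta_1$ recovers the bound on $\Q$. We therefore use regular inputs or, for coherent light, continuous envelopes of compact support.

We also use the It\^o isometry. If the field $b$ is in vacuum after time $t$ in each vector $\phi(t)$, then
\begin{equation}
\Big\|\int dt\,b^\dagger(t)\phi(t)\Big\|^2=\int dt\,\|\phi(t)\|^2 .
\label{ito}
\end{equation}
The same holds for $a$ when it starts in vacuum.

\section{Proof of Eq.~\eqref{mix}}
\label{app:mix}

Define $\psi_k(t)=(\ket g\bra k)(t)\psi$ for $k\leq N$, and $\psi_{N+1}(t)=a(t)\psi$. Their Gram matrix $R_{lk}=\int dt\,\langle\psi_k|\psi_l\rangle$ has the block form
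\begin{equation}
R=\begin{pmatrix}R_0&v\\v^\dagger&\bar n\end{pmatrix}\geq0 .
\end{equation}
By Eqs.~\eqref{GH} and \eqref{GG}, $\langle G_\theta\rangle$ is a linear function $\ell_\theta(R)$. It equals $\operatorname{tr}(R_0\partial_\theta\HM)$ for $\theta\neq\Gamma$, and $-\Im(\gamma^\dagger v)/\sqrt\Gamma$ for $\theta=\Gamma$.

For $O$ supported on the SES, we have $\mathcal LO=A^\dagger O+OA$, $[O,\Sigma]=-\Sigma O$ and $[\Sigma^\dagger,O]=-O\Sigma^\dagger$. The mean of $O(t)$ vanishes as $t\to\pm\infty$. Integrating Eq.~\eqref{heis} for all such $O$ gives
\begin{equation}
AR_0+R_0A^\dagger-\sqrt\Gamma\,(\gamma v^\dagger+v\gamma^\dagger)=0 .
\label{lyap}
\end{equation}
This is the constraint that a linear, unsaturable emitter would obey.

We decompose $R$ by the argument that Rantzer used for the Kalman--Yakubovich--Popov lemma~\cite{rantzer}. Related dissipation inequalities for open quantum systems appear in Ref.~\cite{james}. Write $R=FF^\dagger$ with $F$ square. Let $X$ be the first $N$ rows of $F$ and $u$ its last row, and set $V=AX-\sqrt\Gamma\,\gamma u$. Equation~\eqref{lyap} reads $VX^\dagger+XV^\dagger=0$, or
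\begin{equation}
(V+X)(V+X)^\dagger=(V-X)(V-X)^\dagger .
\end{equation}
Hence $V+X=(V-X)W$ for some unitary $W$. Multiplying $F$ on the right by a unitary leaves $R$ unchanged, so we may take $W=\text{diag}(e^{i\varphi_k})$.

The columns now satisfy $V_k+X_k=e^{i\varphi_k}(V_k-X_k)$. If $e^{i\varphi_k}=1$, then $X_k=0$. Otherwise $V_k=-i\omega_kX_k$, with $\omega_k=\cot(\varphi_k/2)$. The $k$th column of $F$ is therefore $u_kf(\omega_k)$, where
\begin{equation}
f(\omega)=\begin{pmatrix}\sqrt\Gamma\,(i\omega+A)^{-1}\gamma\\1\end{pmatrix},\qquad
f(\infty)=\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
Thus $R=\sum_kn_kf(\omega_k)f(\omega_k)^\dagger$, with $n_k=|u_k|^2$ and $\sum_kn_k=\bar n$.

A single photon with spectrum $|\tilde\xi|^2$ has $R=\int d\omega\,|\tilde\xi|^2ff^\dagger$ and $\langle G_\theta\rangle=\int d\omega\,|\tilde\xi|^2\mathcal X^\theta$. Since $\tilde\xi$ is arbitrary, $\ell_\theta(ff^\dagger)=\mathcal X^\theta(\omega)$. Applying $\ell_\theta$ to the decomposition of $R$ proves Eq.~\eqref{mix}.

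\section{Proof of the classical bounds}
\label{app:coh}

Set $\Gamma=1$ and use a frame rotating at the working value of $\Delta$. Displacing the input~\cite{mollow} leaves $a$ in vacuum and adds the drive
\begin{equation}
H_\alpha=i(\alpha^*\Sigma-\alpha\Sigma^\dagger),\qquad\int dt\,|\alpha(t)|^2=\bar n .
\end{equation}
We write $\mathcal L_\alpha=\mathcal L+i[H_\alpha,\cdot\,]$ and $P=\Sigma^\dagger\Sigma$. The averages $s=\langle\Sigma\rangle$, $p=\langle P\rangle$ and $\zeta=2p-1$ obey
\begin{equation}
\dot s=-s/2+\zeta\alpha,\qquad\dot p=-p-2\Re(\alpha s^*).
\label{bloch}
\end{equation}

\textit{Linewidth}---After the displacement, $G_\Gamma$ gains the term $\frac12\int dt\,H_\alpha(t)$. We remove it by solving a backward equation, a standard device for quantum Markov processes~\cite{guta}. Let the emitter operator $Y_t$ solve
\begin{equation}
\partial_tY_t+\mathcal L_\alpha Y_t+H_\alpha/2=0,
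\label{back}
\end{equation}
with $Y_t=0$ after the pulse. Write $Y_t=y_0+H_y+zZ$, where $H_y$ is $H_\alpha$ with $\alpha$ replaced by $y$. Then
\begin{equation}
\dot y=\tfrac12y+(2iz-\tfrac12)\alpha,\qquad\dot z=z-2\Im(\alpha^*y).
\label{yz}
\end{equation}
Both $y$ and $z$ vanish as $t\to\pm\infty$. Integrating Eq.~\eqref{heis} for $Y_t$, and using $a(t)\psi=0$, gives
\begin{equation}
(G_\Gamma-\langle G_\Gamma\rangle)\psi=\int dt\,a^\dagger(t)K(t)\psi,
\label{mart}
\end{equation}
where $K=\frac i2\Sigma+[Y_t,\Sigma]$ and $[Y_t,\Sigma]=-iyZ-2z\Sigma$. By Eq.~\eqref{ito}, $\Var G_\Gamma$ is the time integral of
\begin{equation}
\langle K^\dagger K\rangle=p/4+\Re(ys^*)+\langle[Y_t,\Sigma]^\dagger[Y_t,\Sigma]\rangle .
\end{equation}

To evaluate the last term, use
\[
\mathcal L_\alpha(Y^2)=\{\mathcal L_\alpha Y,Y\}+[Y,\Sigma]^\dagger[Y,\Sigma].
\]
With $\eta=\langle Y_t\rangle-y_0=2\Im(ys^*)+z\zeta$, this gives
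\begin{align}
\partial_t\Var Y_t={}&\langle[Y_t,\Sigma]^\dagger[Y_t,\Sigma]\rangle\nonumber\\
&-\Re(y^*\alpha)+2\eta\Im(\alpha s^*).
\end{align}
The left side integrates to zero, so
\begin{align}
\Var G_\Gamma=\int dt\,\big[&p/4+\Re(ys^*)+\Re(y^*\alpha)\nonumber\\
&-2\eta\Im(\alpha s^*)\big].
\end{align}

By Eqs.~\eqref{yz} and \eqref{bloch}, two further expressions integrate to zero:
\begin{align}
\partial_t(|y|^2+z^2)&=|y|^2+2z^2-\Re(y^*\alpha),\\
-\dot p/2&=p/2+\Re(\alpha s^*).
\end{align}
Add both to the integrand of $\bar n-\Var G_\Gamma$, and put $e=\alpha-y$. Since $2\Im(\alpha s^*)=2\Im(es^*)+\eta-z\zeta$, the integrand becomes
\begin{equation}
|e|^2+\Re(es^*)+2\eta\Im(es^*)+\tfrac p4+2z^2-\eta z\zeta+\eta^2 .
\end{equation}
Completing the squares in $e$ and $z$ yields
\begin{align}
\bar n-\Var G_\Gamma=\int dt\,\Big[&\left|e+(\tfrac12+i\eta)s\right|^2+\tfrac14(p-|s|^2)\nonumber\\
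&+2\left(z-\tfrac14\eta\zeta\right)^2\nonumber\\
&+\eta^2\left(1-|s|^2-\tfrac18\zeta^2\right)\Big].
\label{sos}
\end{align}
Every qubit state has $|s|^2\leq p(1-p)\leq\frac14$ and $\zeta^2\leq1$. All four terms are thus non-negative, which proves $\Q(\Gamma)\leq4\bar n$.

\textit{Detuning}---Here $G_\Delta=\int dt\,P(t)$. Replace $H_\alpha/2$ by $P$ in Eq.~\eqref{back}, and take $Y_t=P$ after the pulse. Then Eq.~\eqref{mart} holds for $G_\Delta$ with $K=-iyZ-2z\Sigma$, where now
\begin{equation}
\dot y=\tfrac12y+2iz\alpha,\qquad\dot z=z-2\Im(\alpha^*y)-\tfrac12 .
\end{equation}
The function $w=|y|^2+z^2-\frac14$ vanishes after the pulse and obeys $\dot w=w+(z-\frac12)^2$. Hence $w\leq0$ at all times, and $|2z|\leq1$.

The function $y$ is the convolution of $-2iz\alpha$ with a kernel of $L^1$ norm $2$, so $\int dt\,|y|^2\leq4\bar n$. Equation~\eqref{bloch} gives $\int dt\,p\leq2(\bar n\int dt\,p)^{1/2}$, so $\int dt\,p\leq4\bar n$. Since $\|K\psi\|\leq|y|+\sqrt p$, the triangle inequality gives $\Var G_\Delta\leq16\bar n$. This proves $\Q(\Delta)\leq64\bar n$.

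\textit{Tightness}---Take $\alpha=\sqrt{\bar n/T}\,h(t/T)e^{-i\delta t}$, with $h$ smooth, normalized and compactly supported, and let $T\to\infty$. Equation~\eqref{bloch} gives $s=-2\alpha/(1-2i\delta)+O(T^{-3/2})$ and $p-|s|^2=O(T^{-2})$. These estimates and those below hold during the pulse, and the remainders decay exponentially outside it.

For the linewidth, $y=\alpha/(1+2i\delta)+O(T^{-3/2})$ and $z,\eta=O(T^{-1})$. Equation~\eqref{sos} then tends to $\bar n(4\delta^2-1)^2/(4\delta^2+1)^2$, which vanishes at $\delta=\pm\frac12$. For the detuning at $\delta=0$, we have $z=\frac12+O(T^{-1})$ and $y=-2i\alpha+O(T^{-3/2})$. Hence $\langle K\rangle=4\alpha+O(T^{-3/2})$, and $\Var G_\Delta\geq\int dt\,|\langle K\rangle|^2\to16\bar n$.

\section{Proof of the bounds with loss}
\label{app:loss}

For a TLS, Eq.~\eqref{heis} and $b(t)\psi=0$ give
\begin{align}
(i\partial_t-\Delta)\Sigma\psi&=i\left(-\tfrac\kappa2\Sigma+\sqrt\Gamma\,Za\right)\psi,\label{sig}\\
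-\int dt\,\kappa P\psi&=\int dt\,\big[\sqrt\Gamma\,(a^\dagger\Sigma+\Sigma^\dagger a)\nonumber\\
&\qquad\qquad+\sqrt{\Gamma_\perp}\,b^\dagger\Sigma\big]\psi .\label{pop}
\end{align}
The second equation uses $P(\pm\infty)\psi=0$. Its mean gives $\kappa\int dt\,p\leq2(\Gamma\bar n\int dt\,p)^{1/2}$, that is, $\int dt\,p\leq4\Gamma\bar n/\kappa^2$.

\textit{Detuning}---Since $b_\text{out}\psi=\sqrt{\Gamma_\perp}\,\Sigma\psi$,
\begin{equation}
\Gamma_\perp E_{\Delta,\text{out}}\psi=\int dt\left(\sqrt{\Gamma_\perp}\,b^\dagger+\Gamma_\perp\Sigma^\dagger\right)\Sigma\psi .
\end{equation}
This is Eq.~\eqref{idD}. Equations~\eqref{pur} and \eqref{ito} then give $\Q(\Delta)\leq4\Gamma_\perp^{-1}\int dt\,p\leq16\Gamma\bar n/(\Gamma_\perp\kappa^2)$.

\textit{Linewidth}---By Eq.~\eqref{sig}, $b_\text{out}(t)\psi$ has a square-integrable time derivative. For a regular input, $S\psi$ therefore lies in the domain of $E_\Gamma$. Using Eq.~\eqref{sig} and $\Sigma^\dagger Z=-\Sigma^\dagger$,
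\begin{align}
\Gamma\Gamma_\perp E_{\Gamma,\text{out}}\psi&=\int dt\,b_\text{out}^\dagger(i\partial_t-\Delta)b_\text{out}\psi\nonumber\\
&=i\int dt\,\Big[\sqrt{\Gamma_\perp}\,b^\dagger\big(-\tfrac\kappa2\Sigma+\sqrt\Gamma\,Za\big)\nonumber\\
&\qquad\qquad-\Gamma_\perp\big(\tfrac\kappa2P+\sqrt\Gamma\,\Sigma^\dagger a\big)\Big]\psi .
\end{align}
Eliminate $P$ with Eq.~\eqref{pop}. The terms without $b^\dagger$ combine into
\begin{equation}
\frac{i\Gamma_\perp\sqrt\Gamma}2\int dt\,(a^\dagger\Sigma-\Sigma^\dagger a)\psi=\Gamma\Gamma_\perp G_\Gamma\psi .
\end{equation}
The terms with $b^\dagger$ combine into
\begin{equation}
i\sqrt{\Gamma\Gamma_\perp}\int dt\,b^\dagger\big(Za-\tfrac12\sqrt\Gamma\,\Sigma\big)\psi .
\end{equation}
Because $-\Sigma=Z\Sigma$, the bracket equals $Z(a+a_\text{out})/2$. This proves Eq.~\eqref{idG}.

The operators $Z(t)$, $\Sigma(t)$ and $a(t)$ do not act on $b$ after time $t$, so Eq.~\eqref{ito} applies. As $Z$ is unitary,
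\begin{equation}
\Q(\Gamma)\leq\frac1{\Gamma\Gamma_\perp}\int dt\,\|(a+a_\text{out})\psi\|^2\leq\frac{4\bar n}{\Gamma\Gamma_\perp}.
\end{equation}
The last step uses the fact that the mean number of outgoing photons is at most $\bar n$.

\section{Probes that approach the bounds}
\label{app:att}

Take $m$ consecutive time bins of length $T+\tau$. Each holds at most one photon, supported in the first part of the bin, of length $T$. For an emitter that enters a bin in $\ket g$, the amplitude to remain excited at its end decays exponentially in $\tau$. So does the $\theta$-derivative of this amplitude. By Eqs.~\eqref{GH} and \eqref{GG}, the derivative of each bin's propagator grows at most linearly in $\tau$ on states with at most $m$ excitations.

We may therefore telescope the product of the $m$ propagators. As $\tau\to\infty$, the output state and its derivative converge to those of $m$ independent single-photon scatterings. We take this limit first.

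\textit{Without loss}---Let $m=n$, and choose wave packets $\xi_\pm$ whose spectra concentrate at $\Omega^\theta_{\max/\min}$ as $T\to\infty$. An extremum at infinite frequency is realized by an empty bin. Then $\langle\xi_+|\xi_-\rangle\to0$ and $\|(G_\theta-\mu^\theta_{\max/\min})\xi_\pm\|\to0$. The variance of the total generator in the state~\eqref{ghz} tends to $n^2(\mu^\theta_{\max}-\mu^\theta_{\min})^2/4$, which completes the proof of Eq.~\eqref{res1}.

\textit{With loss}---Encode a qubit in each bin, using the vacuum and one wave packet $\xi$. Define $d_k=\ket0\bra{1_\xi}$ in bin $k$, and $D=\sum_kd_k/\sqrt m$. In the Heisenberg picture, scattering multiplies $d_k$ by $\T_\xi=\int d\omega\,|\tilde\xi|^2\T(\omega)$. For a narrowband packet, $\T_\xi$ and its derivative tend to those of $\T$ at the chosen frequency.

Measure $O=e^{i\varphi}D+\text{h.c.}$ The square of $e^{i\varphi}d_k+\text{h.c.}$ is at most $1$ on the output and equals $1$ on the input qubit. Hence
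\begin{equation}
\begin{aligned}
\langle O\rangle_\text{out}&=2\Re\left(e^{i\varphi}\T_\xi\langle D\rangle_\text{in}\right),\\
\Var_\text{out}O&\leq\Var_\text{in}(e^{i\varphi}\T_\xi D+\text{h.c.})+1-|\T_\xi|^2 .
\end{aligned}
\end{equation}

On the symmetric state with $j$ photons, $D\ket j=\sqrt{j(m-j+1)/m}\,\ket{j-1}$. As $m\to\infty$, it acts as a bosonic annihilation operator on any fixed range of $j$. By truncation, we can thus approach the moments of a squeezed state with squeezing $r$, displacement $\alpha$ and $\bar n=|\alpha|^2+\sinh^2r$.

Squeeze the measured quadrature, and choose the phase of $\alpha$ to maximize the signal. The inequality $\Q\geq|\partial_\theta\langle O\rangle|^2/\Var O$ then gives
\begin{equation}
\Q_{\max}(\theta)\geq\frac{4|\alpha|^2|\partial_\theta\T|^2}{1-|\T|^2+|\T|^2e^{-2r}} .
\end{equation}
With $\sinh^2r=\sqrt{\bar n}$, the right side divided by $\bar n$ tends to $4|\partial_\theta\T|^2/(1-|\T|^2)$. Equation~\eqref{lin} follows from
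\begin{equation}
\begin{gathered}
1-|\T|^2=\frac{\Gamma\Gamma_\perp}{\delta^2+\kappa^2/4},\qquad
|\partial_\Delta\T|=\frac{\Gamma}{\delta^2+\kappa^2/4},\\
\partial_\Gamma\T=-\frac{\Gamma_\perp/2-i\delta}{(\kappa/2-i\delta)^2}.
\end{gathered}
\end{equation}
The supremum over $\delta$ shows that $\Q_{\max}/\bar n$ converges to the constants in Eq.~\eqref{res3}.

\section{Three-level emitters}
\label{app:three}

\textit{Proof of Eq.~\eqref{shelf}}---Set $\Gamma=1$, $\Gamma_\perp=0$ and $\HM=J(\ket\gamma\bra d+\ket d\bra\gamma)$, with $\langle d|\gamma\rangle=0$ and $J>0$. Since $A+A^\dagger=-\ket\gamma\bra\gamma$,
\begin{equation}
\int_0^\infty dt\,e^{At}\ket\gamma\bra\gamma e^{A^\dagger t}=\mathbf I_\text{SES} .
\end{equation}
The wave packet $\xi(t)=-\bra\gamma e^{-A^\dagger t}\ket d$, for $t<0$, is therefore normalized. One photon in it brings the emitter to $\ket d$ at $t=0$ with certainty.

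Send a coherent state of mean photon number $1$ in this wave packet. Its vacuum and one-photon components each have weight $1/e$. By conservation of excitation number, the population $p_d$ of $\ket d$ at $t=0$ is the weighted average over the photon-number components. Thus $1/e\leq p_d\leq1-1/e$, and $\sqrt{p_d(1-p_d)}>0.482$ for every $J$.

For $t>0$, send the long pulse of Appendix~\ref{app:coh}, with $\delta=\frac12$ and mean photon number $\bar n-1$. Split $G_\Gamma=G_<+G_>$ at $t=0$. Equation~\eqref{any} gives $\|G_<\psi\|\leq\sqrt2$. The argument leading to Eq.~\eqref{mart} gives
\[
G_>\psi=Y_0(0)\psi+\int_0^\infty dt\,a^\dagger K\psi,
\]
where $Y_t$ solves Eq.~\eqref{back} for this emitter. The integral is orthogonal to both $\psi$ and $Y_0(0)\psi$. Hence $\Var G_>\geq\Var Y_0$, evaluated in the emitter state at $t=0$.

For a fixed second pulse, $Y_0$ solves a linear differential equation on a finite interval, so it is continuous in $J$. At $J=0$, the level $\ket d$ decouples and the rest is a TLS. Its $y$ and $z$ tend to zero as $T\to\infty$, while $y_0\to\lim\int dt\,\Im(\alpha s^*)=\bar n-1$. Taking $T$ large and then $J$ small therefore brings $Y_0$ arbitrarily close in norm to $(\bar n-1)(1-\ket d\bra d)$.

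The triangle inequality for standard deviations now gives $\sqrt{\Var G_\Gamma}\geq0.48(\bar n-1)-\sqrt2$. The square of the right side exceeds $\bar n$ for all $\bar n\geq11$.

\textit{Proof of Eq.~\eqref{eit}}---With loss, the single-photon amplitude is $\T=1-2i\chi/(1+i\kappa\chi/\Gamma)$. For the emitter in question,
\begin{equation}
\chi=\frac\Gamma4\left(\frac1{\omega-\Delta_1}+\frac1{\omega-\Delta_2}\right),\qquad\Delta_1=-\Delta_2=J .
\end{equation}
At $\omega=0$ we have $\chi=0$, so $\T=1$ and $|\partial_{\Delta_1}\T|=\Gamma/(2J^2)$.

Use $n$ bins in the state $(\ket0^{\otimes n}+\ket{1_\xi}^{\otimes n})/\sqrt2$, and measure $e^{i\varphi}d_1\cdots d_n+\text{h.c.}$ This observable has mean $\Re(e^{i\varphi}\T_\xi^n)$ and variance at most $1$. For a narrowband packet at $\omega=0$ and the best $\varphi$, the slope of the mean tends to $n\Gamma/(2J^2)$. This proves Eq.~\eqref{eit}.

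\end{document}
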